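\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\NP}{\textup{NP}}
\newcommand{\SP}{\textup{\#P}}
\DeclareMathOperator{\per}{per}

\title{Short proofs of the hardness of generalized domino tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pak and Yang proved that tileability by $2\times2\times1$ slabs is \NP-complete,
and that counting tilings by slabs or by dominoes is \SP-complete, even for
contractible regions in three dimensions. We give short proofs of these results
and of their extensions to higher dimensions. For dominoes, our regions occupy
only three layers.
\end{abstract}

\maketitle

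\section{Introduction}

Domino tilings of a plane region can be found and counted in polynomial
time~\cite{Kas,LP}. Much less is known about tilings in space (see the
survey~\cite{KS}), and Pak and Yang~\cite{PY} showed that there is a
computational obstacle: the basic problems become hard in dimension three, and
they stay hard for regions with trivial topology. The topological restriction
accounts for most of their work. They first encode a hard problem in a network of
wires, and then fill in the cycles of the network without changing its tilings.

In this paper we prove the same theorems using regions that are contractible from
the outset. Each is a rectangular plate with short columns attached above and
below it, and is written down in coordinates.

\smallskip

We begin with the decision problem. A \emph{domino} is a $2\times1\times1$ brick
and a \emph{slab} is a $2\times2\times1$ brick, in any orientation. Tileability
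by dominoes is a matching problem, so it is polynomial in every dimension. For
slabs the situation is different.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{PY}}]\label{thm:slab}
It is \NP-complete to decide whether a region in $\Z^3$ has a slab tiling, even
if the region is contractible.
\end{thm}

The original proof joins variable and clause gadgets by wires in three families
of planes. It then adds two filling regions to each variable gadget, a perforated
plate, and a wall for each variable. We use plane ladders on the two sides of a
plate, together with a single gadget of $28$ cubes.

\smallskip

We turn to counting. For general regions the next result is essentially due to
Valiant~\cite{Val3}.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{PY}}]\label{thm:domino}
It is \SP-complete to count the domino tilings of a region in $\Z^3$, even if the
region is contractible.
\end{thm}

The main difficulty in~\cite{PY} is a crossover, which lets two wires pass each
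other inside a contractible region without interacting. We do without one. Our
wires touch wherever they cross, and this adds $3$ to every entry of the matrix
whose permanent is being computed. The error is then removed by interpolation.

\smallskip

Finally, the reduction for Theorem~\ref{thm:slab} preserves the number of
solutions, and so also gives the following.

\begin{thm}[{\cite[Theorem 1.5]{PY}}]\label{thm:slab-count}
It is \SP-complete to count the slab tilings of a region in $\Z^3$, even if the
region is contractible.
\end{thm}

The only outside results we use are the hardness of the permanent and of exact
cover. These are stated in Section~\ref{s:def}, along with two elementary lemmas.
Sections~\ref{s:domino} and~\ref{s:slab} contain the two reductions, and
Section~\ref{s:gen} extends them to all dimensions. In Section~\ref{s:fin} we
record which ideas come from earlier work.

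\section{Definitions and basic results}\label{s:def}

We identify each point of $\Z^d$ with the closed unit cube centered at it, and
write $[a,b]$ for an interval of integers. Two cubes are \emph{adjacent}, or
\emph{neighbors}, if they share a facet. A \emph{region} is a finite set
$\G\subset\Z^d$, given as a list of cubes. As in~\cite{PY}, we call $\G$
\emph{contractible} if both the union $\overline\G\subset\R^d$ of its cubes and
the interior of $\overline\G$ are contractible.

A \emph{tiling} is a partition of a region into tiles. It can be checked in
polynomial time, so all our problems lie in \NP{} or in \SP, and only hardness
needs proof. As usual for the permanent, \SP-hardness refers to polynomial time
Turing reductions.

\begin{thm}[Valiant~\cite{Val1}]\label{thm:per}
Computing the permanent of a square $0/1$ matrix is \SP-complete.
\end{thm}

An \emph{exact cover} of an $m\times n$ $0/1$ matrix $A$ is a vector
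$\xi\in\{0,1\}^n$ with $A\xi=(1,\dots,1)^T$.

\begin{thm}[Karp~\cite{Kar}]\label{thm:cover}
Deciding whether a $0/1$ matrix has an exact cover is \NP-complete.
\end{thm}

The perfect matchings of a bipartite graph are the exact covers of its
vertex--edge incidence matrix. Hence counting exact covers is \SP-complete, by
Theorem~\ref{thm:per}.

\smallskip

In $\Z^3$ we take the $z$-axis to be vertical and call the plane $z=k$
\emph{layer~$k$}. A region $\G$ is \emph{anchored} if there is a rectangle
$B\subset\Z^2$ such that $\G\subset B\times\Z$ and, for every $(x,y)\in B$, the
set $\{z:(x,y,z)\in\G\}$ is an interval containing~$0$. We call $B\times\{0\}$
the \emph{plate}.

\begin{lem}\label{lem:anchor}
Anchored regions are contractible.
\end{lem}

\begin{proof}
For $0\le t\le1$, the map $h_t(x,y,z)=(x,y,tz)$ sends $\overline\G$ into itself.
It also sends the interior into itself. For $t>0$ this holds because $h_t$ is a
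homeomorphism of $\R^3$. For $t=0$ it holds because interior points project to
the open middle rectangle of the plate. Thus $\overline\G$ deformation retracts
onto a closed rectangle, and its interior onto an open one.
\end{proof}

By a \emph{path} we mean a sequence of distinct cubes in which two cubes are
adjacent exactly when they are consecutive. A \emph{rail} in a region $\G$ is a
path $c_0,c_1,\dots,c_{2k}$ in which $c_1,c_3,\dots,c_{2k-1}$ have no neighbors in
$\G$ off the path. A \emph{link} is a path with an even number of cubes, in which
each end has exactly one neighbor in $\G$ off the path and the other cubes have
none. These definitions, and the next lemma, apply in any dimension.

\begin{lem}\label{lem:rail}
Suppose that $\G$ is partitioned into rails and links, and that each link joins
two different rails. Let $G$ be the multigraph whose vertices are the rails, with
an edge for each link and an edge for each pair of adjacent cubes in different
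rails. Then the domino tilings of $\G$ are in bijection with the perfect
matchings of~$G$.
\end{lem}

\begin{proof}
In a tiling, the $k$ cubes of odd index in a rail are paired with $k$ of its
$k+1$ cubes of even index. So exactly one cube of the rail is paired off the rail.
Whichever cube of even index this is, the rest of the rail has a unique tiling.
A link is either tiled on its own, or has both ends paired with rails, and each
case occurs in a unique way. A tiling therefore amounts to a set of edges of $G$
meeting every rail exactly once.
\end{proof}

\section{Proof of Theorem~\ref{thm:domino}}\label{s:domino}

\subsection{Reduction construction}
Let $M=(m_{ij})$ be an $N\times N$ $0/1$ matrix. For $i,j\in[1,N]$, define
\begin{align*}
X_i&=\{(x,6i,0): 0\le x\le 4N+2\},\\
Y_j&=\{(4j,y,0): 1\le y\le 6N+3,\ 6\nmid y\}\ \cup\
      \{(4j,y,1): |y-6k|\le1 \text{ for some } k\in[1,N]\},\\
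L_{ij}&=(4j,6i,0)+\{(2,1,0),\,(2,2,0),\,(2,3,0),\,(1,3,0)\}.
\end{align*}
Thus $X_i$ is a straight path, and $Y_j$ is a path that steps over each $X_i$ on
three cubes of layer~$1$. The \emph{core} is the union of all $X_i$, all $Y_j$,
and those $L_{ij}$ for which $m_{ij}=1$.

Let $B=[0,4N+2]\times[1,6N+3]$. For each $(x,y)\in B$ such that $(x,y,0)$ is not
in the core, add this cube together with a \emph{hair}. The hair is the cube
$(x,y,1)$ if $x+y$ is odd, and $(x,y,-1)$ if $x+y$ is even. Call the resulting
region $\G(M)$; see Figure~\ref{fig:cross}. It is anchored, hence contractible.

\begin{figure}[hbt]
\[
\begin{array}{|c|c|c|c|}\hline
-&Y&-&+\\\hline
+&Y&+&-\\\hline
-&Y^*&-&+\\\hline
X&X^*&X&X\\\hline
-&Y^*&-&+\\\hline
+&Y&+&-\\\hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|c|c|}\hline
-&Y&L&L\\\hline
+&Y&+&L\\\hline
-&Y^*&-&L\\\hline
X&X^*&X&X\\\hline
-&Y^*&-&+\\\hline
+&Y&+&-\\\hline
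\end{array}
\]
\caption{The plate around $(4j,6i,0)$ when $m_{ij}=0$ (left) and $m_{ij}=1$
(right). A star marks a cube of $Y_j$ in layer~$1$. The signs $+$ and $-$ mark
hairs above and below the plate.}
\label{fig:cross}
\end{figure}

\subsection{Proof of correctness}
Write $J$ for the square matrix of ones of the appropriate size.

\begin{lem}\label{lem:count}
The region $\G(M)$ has exactly $\per(3J+M)$ domino tilings.
\end{lem}

\begin{proof}
All cubes in layer $-1$ have $x+y$ even, so no two are adjacent. In layer~$1$ the
hairs have $x+y$ odd, and the only cubes with $x+y$ even are the cubes
$(4j,6i,1)$. The four positions next to such a cube lie above the core, so none
of them is a hair. Hence each hair has just one neighbor, its plate cube, and
must be paired with it. It remains to count the tilings of the core.

In the core, the contacts between different paths are as follows. The cube
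$(4j,6i,0)$ of $X_i$ is adjacent to three cubes of $Y_j$, namely $(4j,6i\pm1,0)$
and $(4j,6i,1)$. If $L_{ij}$ is present, it is a link from $(4j+2,6i,0)\in X_i$
to $(4j,6i+3,0)\in Y_j$. There are no other contacts.

The ends of $X_i$ and its contact cubes all have even coordinate sum, while those
of $Y_j$ all have odd coordinate sum. So these paths are rails. The multigraph of
Lemma~\ref{lem:rail} is bipartite, with $3+m_{ij}$ edges between $X_i$ and $Y_j$,
and therefore has $\per(3J+M)$ perfect matchings.
\end{proof}

Now let $A$ be an $n\times n$ $0/1$ matrix, and let $A_t$ be obtained from it by
appending $t$ zero rows and $t$ zero columns. Let $\rho_k$ be the number of ways
to select $k$ ones of $A$ with no two in the same row or column, so that
$\rho_n=\per A$. Each such selection extends to $(n+t-k)!$ permutations. Expanding
the products in the permanent, we get
\[
\per(3J+A_t)=\sum_{k=0}^n\rho_k\,3^{n+t-k}\,(n+t-k)!=3^t\,t!\,f(t),
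\]
where
\[
f(t)=\sum_{k=0}^n\rho_k\,3^{n-k}\,(t+1)(t+2)\cdots(t+n-k).
\]
This is a polynomial of degree at most $n$. At $t=-1$ every term with $k<n$
vanishes, so $f(-1)=\per A$. By Lemma~\ref{lem:count}, counting the tilings of
$\G(A_0),\dots,\G(A_n)$ gives $f(0),\dots,f(n)$, and interpolation then gives
$\per A$. The regions have $O(n^2)$ cubes, so this is a polynomial time reduction.
Theorem~\ref{thm:domino} now follows from Theorem~\ref{thm:per}.\qed

\section{Proof of Theorems~\ref{thm:slab} and~\ref{thm:slab-count}}\label{s:slab}

\subsection{Reduction construction}
We use ladders to make choices, and couplers to forbid pairs of choices.

Let $b-a\ge3$ be odd, and let $Q$ be a finite nonempty set of integers of the same
parity. A \emph{ladder} is a plane region of the form
\[
\Lambda(a,b;Q)=\bigl(\{a,b\}\times[\min Q,\max Q]\bigr)\cup\bigl([a,b]\times Q\bigr).
\]
For $q\in Q$, we call $[a,b]\times\{q\}$ its \emph{rung}~$q$. A ladder consists of
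two rails joined by $|Q|$ links. By Lemma~\ref{lem:rail}, a domino tiling of it
is the choice of one rung. The chosen rung is tiled from end to end, and every
other rung is tiled from $a+1$ to $b-1$.

We call a rung \emph{aligned} if the dominoes along it have their left square at
an even $x$-coordinate, and \emph{shifted} otherwise. If $a$ is odd, only the
chosen rung is shifted. If $a$ is even, all rungs but the chosen one are shifted.

The \emph{coupler} is the region $K=\{0,1\}\times R$, where
\[
R=\{(y,z)\in\Z^2:\ 0\le y\le3,\ \ |z|\le2,\ \ 0\le y+z\le3\}
\]
is the $14$-square region in Figure~\ref{fig:coupler}. Its two \emph{ports} are
the slabs
\[
\{0,1\}\times\{0\}\times\{1,2\}\qquad\text{and}\qquad
\{0,1\}\times\{3\}\times\{-2,-1\}.
\]

\begin{figure}[hbt]
\[
\begin{array}{r|cccc}
z=\phantom{-}2&\bullet&2&&\\
1&\bullet&2&4&\\
0&1&1&4&6\\
-1&&3&3&6\\
-2&&&5&5\\\hline
y=&0&1&2&3
\end{array}
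\]
\caption{The region $R$. Dots mark the upper port, and equal numbers mark the
dominoes that are forced once it is removed.}
\label{fig:coupler}
\end{figure}

\begin{lem}\label{lem:coupler}
With one port removed, $K$ has exactly one slab tiling. With both ports removed,
it has none.
\end{lem}

\begin{proof}
The symmetry $(x,y,z)\mapsto(x,3-y,-z)$ of $K$ exchanges the ports, so suppose the
upper one is removed. This leaves $\{0,1\}\times R'$, where $R'$ is the numbered
part of Figure~\ref{fig:coupler}. The region $R'$ has a unique domino tiling: in
the order shown, each domino covers a square with only one remaining neighbor.

A slab tiling of $\{0,1\}\times R'$ cuts each of the two copies of $R'$ into
dominoes and $2\times2$ squares. No $2\times2$ square occurs, as it would give two
domino tilings of $R'$. So the only slab tiling is the product of $\{0,1\}$ with
the tiling in the figure. The lower port is not one of its slabs, which proves the
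second statement.
\end{proof}

Now let $A=(a_{ij})$ be an $m\times n$ $0/1$ matrix, and put
$E_i=\{j:a_{ij}=1\}$. We may assume that each $E_i$ is nonempty, since otherwise
there is no exact cover. Take two ladders for each row and one for each column:
\begin{align*}
S_i&=\Lambda\bigl(20i+1,\ 20i+8;\ \{8j:j\in E_i\}\bigr),\\
T_i&=\Lambda\bigl(20i+10,\ 20i+17;\ \{8j+4:j\in E_i\}\bigr),\\
V_j&=\Lambda\bigl(0,\ 20m+19;\ \{8j+3,\,8j+7\}\bigr).
\end{align*}
Let $U$ be the union of all $S_i$ and $T_i$, and let $V$ be the union of all $V_j$.
Within each union, different ladders are disjoint and nonadjacent. Define $\G$ to
be the union of
\begin{itemize}
\item the plate $[0,20m+19]\times[0,8n+7]\times\{0\}$,
\item the thickened ladders $U\times\{1,2\}$ and $V\times\{-2,-1\}$, and
\item the couplers $K+(20i+4,\,8j,\,0)$ and $K+(20i+14,\,8j+4,\,0)$, for all
$i,j$ with $a_{ij}=1$.
\end{itemize}
The first of these two couplers has its ports on rung $8j$ of $S_i$ and rung
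$8j+3$ of $V_j$. The second has its ports on rung $8j+4$ of $T_i$ and rung $8j+7$
of $V_j$. The region $\G$ has $O(mn)$ cubes. It is anchored, hence contractible.

\subsection{Proof of correctness}
We read off three facts from the coordinates. Different couplers are disjoint and
nonadjacent. No cube of $\G$ lies above or below a coupler. Off the plate, a
coupler meets or touches the rest of $\G$ only at its ports, where the two rungs
pass through it.

Since ladders contain no $2\times2$ square and each layer of a coupler is a
rectangle, it follows that
\begin{equation}\tag{$*$}\label{eq:flat}
\text{every horizontal slab in $\G$ lies in the plate or in a coupler.}
\end{equation}

\begin{lem}\label{lem:split}
The slab tilings of $\G$ are in bijection with the following data: a domino tiling
of each ladder and, for each coupler, a slab tiling of what is left of it after
removing those ports that lie on shifted rungs.
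\end{lem}

\begin{proof}
Fix a slab tiling of $\G$. We examine the ladders, the plate and the couplers in
turn.

\emph{Ladders.} Consider a cube in layer $2$ outside the couplers.
By~\eqref{eq:flat} its slab is vertical, and so has the form $D\times\{1,2\}$ for
a domino $D\subset U$. This slab also covers the cube underneath. The same holds
for layer $-2$ and $V$. These \emph{ladder slabs} thus cover all cubes outside the
plate and the couplers.

\emph{Plate.} Cut the plate into \emph{blocks}: the $2\times4$ rectangles in which
it meets the couplers, and the squares $\{2p,2p+1\}\times\{2q,2q+1\}\times\{0\}$
that make up the rest. We claim that no horizontal slab of the tiling meets two
blocks.

Suppose that a horizontal slab $\sigma$ contains adjacent cubes $u,v$ from
different blocks. Take the ray that starts at $u$ and points away from $v$, and
let $H$ be the set of cubes of $\G$ on, above or below it. Then $|H|$ is even.
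Indeed, a coupler on the ray contributes $14$ cubes or two columns of equal
height, and a square block contributes two plate cubes and some vertical pairs.

On the other hand, a vertical slab meets $H$ in an even number of cubes. So does a
horizontal slab, unless it meets the columns of both $u$ and $v$.
By~\eqref{eq:flat}, the only such horizontal slab in the tiling is $\sigma$, and
it meets $H$ in one cube. Thus $|H|$ is odd, and this contradiction proves the
claim.

A plate cube outside the couplers lies in a horizontal slab, because any cubes
above and below it belong to ladder slabs. By the claim, each square block is
therefore a slab of the tiling.

\emph{Couplers.} Every remaining slab lies inside a coupler. A coupler has four
cubes in layer~$2$, and the slabs inside it cover an even number of them. A ladder
slab entering the upper port covers one of them, along with half of the port. So
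ladder slabs cover either all of this port or none of it, and likewise for the
lower port.

The ladder slabs and the ports they leave uncovered now project to domino tilings
of $U$ and $V$. Since ports begin at even $x$-coordinates, a port is covered by
ladder slabs exactly when its rung is shifted. This produces the data in the
statement. Conversely, any such data, together with the square blocks, assemble
into a tiling of $\G$, and the two maps are inverse to each other.
\end{proof}

\begin{lem}\label{lem:bij}
The slab tilings of $\G$ are in bijection with the exact covers of $A$.
\end{lem}

\begin{proof}
We describe the domino tilings of the ladders by their chosen rungs. Let $S_i$
choose rung $8s_i$ and let $T_i$ choose rung $8t_i+4$, where $s_i,t_i\in E_i$. Put
$\xi_j=1$ if $V_j$ chooses rung $8j+3$, and $\xi_j=0$ otherwise. For $j\in E_i$,
the four ports lie on shifted rungs under the following conditions:
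\[
\begin{array}{l|c|c}
&\text{upper port}&\text{lower port}\\\hline
\text{coupler between $S_i$ and $V_j$}&j=s_i&\xi_j=0\\
\text{coupler between $T_i$ and $V_j$}&j\ne t_i&\xi_j=1
\end{array}
\]
By Lemmas~\ref{lem:coupler} and~\ref{lem:split}, in a tiling of $\G$ the two
conditions in a row of this table cannot both hold. The first row gives
$\xi_{s_i}=1$, and the second gives $\xi_j=0$ for all $j\in E_i\setminus\{t_i\}$.
Hence $s_i=t_i$ is the only $j\in E_i$ with $\xi_j=1$. Thus $\xi$ is an exact
cover, and it determines the tilings of all the ladders.

Conversely, given an exact cover $\xi$, define $s_i=t_i$ in this way. Then exactly
one condition holds in each row of the table, so every coupler loses exactly one
port. By the same two lemmas, $\xi$ comes from exactly one tiling of $\G$.
\end{proof}

Deciding the existence of an exact cover is \NP-complete, and counting exact
covers is \SP-complete. So Lemma~\ref{lem:bij} proves Theorems~\ref{thm:slab}
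and~\ref{thm:slab-count}.\qed

\section{Generalized dominoes in higher dimensions}\label{s:gen}

Let $\cD_r^d$ be the brick in $\Z^d$ with $r$ sides of length $2$ and $d-r$ sides
of length $1$, in any orientation.

\begin{thm}[{\cite[Theorem 7.1]{PY}}]\label{thm:gen}
Fix $d\ge3$. Tileability by $\cD_r^d$ is \NP-complete for $2\le r<d$, and counting
tilings by $\cD_r^d$ is \SP-complete for $1\le r<d$. Both statements hold even for
contractible regions in $\Z^d$.
\end{thm}

\begin{proof}
Multiplying a region by a box preserves contractibility, both of the union of
cubes and of its interior. For $r=1$, the region $\G(M)\times\{0\}^{d-3}$ has the
same domino tilings as $\G(M)$, and we are done.

For $r\ge2$, take the region $\G$ of Section~\ref{s:slab} and put
\[
\G'=\G\times\{0,1\}^{r-2}\times\{0\}^{d-r-1}.
\]
A tile in $\G'$ has length $1$ in exactly one of the first $r+1$ directions. If
this direction is among the first three for every tile, then the tiling is the
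product of a slab tiling of $\G$ with the box $\{0,1\}^{r-2}\times\{0\}^{d-r-1}$.

Otherwise, a suitable three-dimensional section of the tiling partitions $\G$ into
slabs and at least one $2\times2\times2$ box. Splitting the boxes into slabs, we
obtain two slab tilings of $\G$ that differ only inside one such box. This is
impossible. By Lemma~\ref{lem:bij}, two different tilings differ in some $\xi_j$,
and hence at both ends of a rung of $V_j$.

So the tilings of $\G'$ are in bijection with the slab tilings of $\G$, and thus
with the exact covers of~$A$.
\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
Several of our ingredients are borrowed. Representing the edges of a graph by
lattice paths goes back to Valiant~\cite{Val3}, and Lemma~\ref{lem:rail} is a
variant of the argument in~\cite[\S3]{PY}. Freezing unwanted cubes by attaching
tiles that point alternately up and down appears in Moore and Robson~\cite{MR},
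who use a fourth dimension, and in~\cite[\S8.5]{PY} for plane regions. (Section
and theorem numbers of~\cite{PY} refer to the arXiv version.) From~\cite{PY} we
also take the use of a plate, the thickening of plane wires to two layers for
slabs, and the product construction of Section~\ref{s:gen}.

The expansion of a permanent in the rook numbers $\rho_k$ is classical~\cite{KR}.
Padding followed by interpolation is a standard technique of Valiant~\cite{Val2};
see~\cite{OUU} for related uses in counting matchings. To our knowledge, the new
points are the replacement of a crossover by a crossing of weight three, and the
coupler through which ladders on opposite sides of a plate interact.

\subsection{}
The domino reduction in~\cite{PY} is parsimonious from perfect matchings in cubic
bipartite graphs, while ours makes $n+1$ queries. The resulting notion of
\SP-completeness is the same, since the hardness of that matching problem is itself
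proved by a non-parsimonious reduction from the permanent~\cite{DL}. For slabs,
parsimony matters in applications (see~\cite{CP}), and Lemma~\ref{lem:bij}
retains it.

\subsection{}
The contractible regions built for dominoes in~\cite{PY} occupy four layers. Pak
and Yang expected that three would suffice, and asked about
two~\cite[\S8.8]{PY}. The regions $\G(M)$ lie in layers $-1$, $0$ and $1$, which
confirms their expectation. Our proof needs hairs on both sides of the plate, and
we do not know whether the problem remains \SP-complete for contractible regions
in two layers.

\begin{thebibliography}{OUU}

\bibitem[CP]{CP}
S.~H.~Chan and I.~Pak,
Computational complexity of counting coincidences,
\emph{Theoret. Comput. Sci.}~\textbf{1015} (2024), 114776.

\bibitem[DL]{DL}
P.~Dagum and M.~Luby,
Approximating the permanent of graphs with large factors,
\emph{Theoret. Comput. Sci.}~\textbf{102} (1992), 283--305.

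\bibitem[KR]{KR}
I.~Kaplansky and J.~Riordan,
The problem of the rooks and its applications,
\emph{Duke Math.~J.}~\textbf{13} (1946), 259--268.

\bibitem[Kar]{Kar}
R.~M.~Karp,
Reducibility among combinatorial problems,
in \emph{Complexity of Computer Computations}, Plenum, New York, 1972, 85--103.

\bibitem[Kas]{Kas}
P.~W.~Kasteleyn,
The statistics of dimers on a lattice~I,
\emph{Physica}~\textbf{27} (1961), 1209--1225.

\bibitem[KS]{KS}
C.~J.~Klivans and N.~C.~Saldanha,
Domino tilings beyond 2D,
arXiv:2507.22625.

\bibitem[LP]{LP}
L.~Lov\'asz and M.~D.~Plummer,
\emph{Matching theory},
AMS, Providence, RI, 2009.

\bibitem[MR]{MR}
C.~Moore and J.~M.~Robson,
Hard tiling problems with simple tiles,
\emph{Discrete Comput. Geom.}~\textbf{26} (2001), 573--590.

\bibitem[OUU]{OUU}
Y.~Okamoto, R.~Uehara and T.~Uno,
Counting the number of matchings in chordal and chordal bipartite graph classes,
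in \emph{Proc. WG 2009}, Lecture Notes in Comput. Sci.~\textbf{5911}, 296--307.

\bibitem[PY]{PY}
I.~Pak and J.~Yang,
The complexity of generalized domino tilings,
\emph{Electron. J. Combin.}~\textbf{20} (2013), no.~4, \#P12; arXiv:1305.2154.

\bibitem[Val1]{Val1}
L.~G.~Valiant,
The complexity of computing the permanent,
\emph{Theoret. Comput. Sci.}~\textbf{8} (1979), 189--201.

\bibitem[Val2]{Val2}
L.~G.~Valiant,
The complexity of enumeration and reliability problems,
\emph{SIAM J. Comput.}~\textbf{8} (1979), 410--421.

\bibitem[Val3]{Val3}
L.~G.~Valiant,
Completeness classes in algebra,
in \emph{Proc. 11th STOC} (1979), 249--261.

\end{thebibliography}
\end{document}
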